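\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\title{Rigidity of thin-wall instantons\\
for the decay of flat and anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Since the work of Coleman and De Luccia, decay rates of a false vacuum in the presence of gravity have been computed under the assumption that the relevant instanton is rotationally symmetric. We remove this assumption for thin walls, i.e.~for the membrane model of Brown and Teitelboim, when the false vacuum is flat or anti-de Sitter space. The model may contain any number of vacua, with energies of either sign, separated by disjoint walls of positive tension. In every dimension $n\ge3$ we show: (1) Every instanton arises from the false vacuum by repeatedly replacing a round ball with a ball of more negative constant curvature. No symmetry, minimality of the action, spin structure or other topological condition on the interior is assumed. (2) An instanton exists exactly when some wall adjacent to the false vacuum obeys the Coleman--De Luccia bound on its tension, and every instanton of least action has a single wall and is $O(n)$-symmetric. The proof uses the space-time positive energy theorem. Examples show that the conclusion of (1) fails for negative tensions and for a de Sitter false vacuum. Walls of finite thickness are not treated.
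\end{abstract}

\section{Introduction to thin-wall instantons}\label{Sec_Intro}

Let a theory of gravity in $n\ge3$ space-time dimensions have several vacua, which can be separated from each other by thin walls. A false vacuum then decays by nucleating bubbles, at a rate proportional to $e^{-B}$, where $B$ is the action of a solution to the Euclidean field equations, measured relative to the false vacuum \cite{Coleman1977,CDL1980}. Thin walls appear as a limit of scalar field theories. They are also the fundamental objects in the model of Brown and Teitelboim \cite{BT1988}, where a membrane changes the flux of an $n$-form and with it the cosmological constant. This model, with many vacua, underlies the flux landscape of \cite{BP2000}.

To describe the solutions we use the following terminology. A \emph{walled manifold} $(M,g)$ is a connected space obtained from finitely many \emph{regions} $\Omega_0,\ldots,\Omega_N$. Each region is a smooth, connected, complete Riemannian $n$-manifold with compact boundary, and the boundary components are identified in pairs by isometries. The identified components are the \emph{walls}. The two sides of a wall $\Sigma$ are labelled $+$ and $-$; they may belong to the same region. We write $\gamma$ for the metric of $\Sigma$, $A_\pm$ for its second fundamental form with respect to the unit normal $\nu$ that points out of the side $\pm$, and $k_\pm:=\frac{1}{n-1}\tr A_\pm$ for its mean curvature. With our signs, a Euclidean ball of radius $r$ has $k=r^{-1}$. The field equations are Einstein's equation in the regions and Israel's junction condition \cite{Israel1966} on the walls,\footnote{We set $c=\hbar=G=1$. A vacuum with cosmological constant $\Lambda$ has $\lambda=\frac{2\Lambda}{(n-1)(n-2)}$, and a wall with tension $\sigma$ has $\tau=\frac{8\pi\sigma}{n-2}$.}
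\begin{equation}\label{Eq_Field}
\Ric=(n-1)\lambda_a\,g\quad\mathrm{on}\ \Omega_a,\qquad\qquad A_++A_-=\tau\gamma\quad\mathrm{on}\ \Sigma .
\end{equation}
The constants $\lambda_a\in\mathbb{R}$ may differ from region to region, and the constants $\tau$ from wall to wall.

For $m\ge0$ let $X_m$ be the complete, simply connected space of constant curvature $-m^2$. Its metric is $(1+m^2r^2)^{-1}dr^2+r^2\gamma_\circ$, where $\gamma_\circ$ is the unit round metric on $\Sp$, and we call $r$ the area radius.

\begin{definition}\label{Def_Instanton}
An \emph{instanton} is a walled manifold which satisfies (\ref{Eq_Field}) with $\tau>0$ on every wall, and in which $\Omega_1,\ldots,\Omega_N$ are compact. The region $\Omega_0$ has $\lambda_0=-m_0^2\le0$, and outside a compact set it is diffeomorphic to $(r_0,\infty)\times\Sp$, with one of the following asymptotics as $r\to\infty$:
\begin{itemize}
\item[(F)] $m_0=0$, and $\partial^j(g-\delta)=O(r^{1-n-j})$ for $j\le2$ in Cartesian coordinates;
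\item[(H)] $m_0>0$, and $g=(1+m_0^2r^2)^{-1}dr^2+r^2\gamma_r$, where $\gamma_r-\gamma_\circ$ and $r\partial_r\gamma_r$ are $O(r^{1-n})$ in $C^2(\Sp)$.
\end{itemize}
\end{definition}

These decay rates are the ones that Einstein's equation dictates. For Ricci flat, asymptotically Euclidean ends see \cite{BKN1989}. For conformally compact Einstein ends with a round conformal infinity, (H) is the Fefferman--Graham form \cite{FG2012,CDLS2005}. Instantons without walls are covered by known rigidity theorems (volume comparison for (F), and see \cite{Qing2003,LQS2017} for (H)), so we will be concerned with those that have at least one wall.

There is a simple way to add a wall to an instanton. Suppose that the interior of a region with $\lambda=-m_-^2$ contains a closed geodesic ball of $X_{m_-}$ with area radius $r$. We remove it and put in its place the geodesic ball of $X_{m_+}$ with the same area radius, where $m_+>m_-$. The result satisfies (\ref{Eq_Field}) with
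\begin{equation}\label{Eq_Radius}
\tau=\sqrt{r^{-2}+m_+^2}-\sqrt{r^{-2}+m_-^2}.
\end{equation}
We call this operation a \emph{bubble insertion}. The right-hand side of (\ref{Eq_Radius}) increases with $r$ from $0$ to $m_+-m_-$. A wall with given $\tau$ can therefore be used only if
\begin{equation}\label{Eq_Bound}
\tau<m_+-m_-,
\end{equation}
and then $r$ is determined. One insertion into $X_{m_0}$ gives the $O(n)$-symmetric \emph{Coleman--De Luccia instanton}, and (\ref{Eq_Bound}) is their bound on the tension \cite{CDL1980,BT1988,CGR1993}.

Whether there are other instantons, possibly of lower action, is an old question. Without gravity, the solution of least action is rotationally symmetric for a large class of scalar potentials \cite{CGM1978}, and a thin wall is a sphere by Alexandrov's theorem on hypersurfaces of constant mean curvature \cite{Alexandrov1962} (cf.~\cite{DDP2012}). With gravity the symmetry was adopted as an assumption in \cite{CDL1980}. It has been tested against solutions with less symmetry \cite{GM2004,MW2012}, and bounds on $B$ have been derived which avoid it \cite{Brown2018}, but we are not aware of a proof in the literature. The difficulty is that the space around a wall is itself unknown. Each region is merely an Einstein manifold, of arbitrary topology and with arbitrary Weyl curvature, so Alexandrov's reflections cannot be performed. The Riemannian positive mass theorem does not apply directly either, because the scalar curvature is negative inside the bubbles.

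We will show that there are no other instantons: every instanton with a wall is obtained from $X_{m_0}$ by bubble insertions (theorem \ref{Thm_Main}). In particular the least action is only attained by Coleman--De Luccia instantons (corollary \ref{Cor_Action}).

The argument treats an instanton as initial data for an auxiliary Lorentzian space-time of dimension $n+1$, with second fundamental form $mg$ on a region where $\lambda=-m^2$. The junction condition then implies that the mean curvature vectors on the two sides of a wall have the same length. Initial data that match up to a boost were studied by Kazaras, Khuri and Lin \cite{KKL2025}, who proved a positive mass theorem for them on spin manifolds. The use of piecewise constant multiples of the metric to produce such data is due to Frenck, Hanke and Hirsch \cite{FHH2026a,FHH2026b}; see also \cite{AAQW2026}. These are the results closest to our method. We do not invoke them, because we need to allow many walls, both kinds of end and manifolds that are not spin. Instead we reduce to the positive energy theorem for smooth data, by smoothing the walls in the spirit of Miao \cite{Miao2002} (cf.~\cite{JW2026} for initial data with corners).

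In section \ref{Sec_Strict} we replace (\ref{Eq_Field}) by a system of inequalities and prove that no wall can satisfy its inequality strictly. In section \ref{Sec_Class} we show that a region of lowest vacuum energy could be deformed so as to make its wall strict, unless it is a round ball. The classification follows by removing one ball at a time. Section \ref{Sec_Counter} contains counter-examples to stronger statements, and section \ref{Sec_Discussion} lists the cases that remain open.

\section{Absence of strict walls}\label{Sec_Strict}

Let $(M,g)$ be a walled manifold, and let a number $m_a\ge0$ be assigned to each region. Writing $R$ for the scalar curvature, we define on $\Omega_a$
\[
Q:=R+n(n-1)m_a^2 .
\]
We label the sides of each wall so that $m_+\ge m_-$, and we set
\begin{equation}\label{Eq_Phi}
\Phi(c):=\min\left\{\sqrt{c^2+m_+^2-m_-^2}\,,\ m_+-m_--c\right\}.
\end{equation}
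The square of the second entry minus that of the first is $-2(m_+-m_-)(c+m_-)$. Hence $\Phi(c)$ equals the first entry for $c\le-m_-$ and the second entry for $c\ge-m_-$. In particular $\Phi$ is continuous and strictly decreasing. If $m_+=m_-$, then $\Phi(c)=-c$, and the labelling does not matter in the following definition.

\begin{definition}
$(M,g)$, together with the numbers $m_a$, is \emph{admissible} if $Q\ge0$ on every region and
\begin{equation}\label{Eq_Admissible}
\min_\Sigma k_+\ge\Phi\big(\min_\Sigma k_-\big)
\end{equation}
on every wall $\Sigma$. A wall is \emph{strict} if (\ref{Eq_Admissible}) is a strict inequality.
\end{definition}

Note that a wall which satisfies (\ref{Eq_Admissible}) becomes strict when the mean curvature of one side is increased at every point and that of the other side is not decreased. A strict wall stays strict under small changes of $k_\pm$.

For a hypersurface in a region with $\Ric=(n-1)\lambda g$, the Gauss equation reads
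\begin{equation}\label{Eq_Gauss}
R_\gamma=(n-1)(n-2)(k^2+\lambda)-|A^\circ|^2,
\end{equation}
where $R_\gamma$ is the intrinsic scalar curvature and $A^\circ$ is the trace-free part of $A$.

\begin{lemma}\label{Lem_Walls}
On every wall of an instanton, $k_\pm$ are the constants
\begin{equation}\label{Eq_k}
k_\pm=\frac{\tau}{2}\pm\frac{\lambda_--\lambda_+}{2\tau},\qquad\mbox{and}\qquad k_+^2+\lambda_+=k_-^2+\lambda_- .
\end{equation}
The instanton is admissible with $m_a:=\sqrt{\max\{-\lambda_a,0\}}$. A wall is strict if $\tau>m_+-m_-$, or if it bounds a region with $\lambda_a>0$.
\end{lemma}
\begin{proof*}
By (\ref{Eq_Field}) we have $k_++k_-=\tau$ and $A_+^\circ=-A_-^\circ$. Comparing (\ref{Eq_Gauss}) on the two sides gives the second equation in (\ref{Eq_k}), and the first one follows. Clearly $Q\ge0$.

Label the sides so that $\lambda_+\le\lambda_-$, which implies $m_+\ge m_-$. Then $k_+>0$ and
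\[
k_+^2-k_-^2=\lambda_--\lambda_+\ge m_+^2-m_-^2 ,
\]
so $k_+$ is at least the first entry of $\Phi(k_-)$. This inequality is strict when $\lambda_+\le0<\lambda_-$. If $\tau>m_+-m_-$, then $k_+$ exceeds the second entry. The latter case includes $\lambda_+>0$, because then $m_\pm=0$.
\end{proof*}

The aim of this section is the following result.

\begin{proposition}\label{Prop_NoStrict}
Let $(M,g)$ be admissible, with $\Omega_1,\ldots,\Omega_N$ compact. Assume that $\Ric=-(n-1)m_0^2g$ on $\Omega_0$ and that $\Omega_0$ has an end as in definition \ref{Def_Instanton}. Then no wall is strict.
\end{proposition}

Given a metric $g$ and a symmetric tensor $K$, the energy and momentum densities are
\[
\mu:=\frac12\left(R+(\tr K)^2-|K|^2\right),\qquad J:=\mathrm{div}K-d\,\tr K .
\]
We will use the space-time positive energy theorem in the following special case. It is due to Schoen and Yau \cite{SY1981} for $n=3$, to Eichmair \cite[Theorem 3]{Eichmair2013} for $n\le7$, and to Brendle and Wang \cite[Theorem 1.1]{BW2026} for all $n\ge4$.

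\begin{theorem}\label{Thm_PET}
Let $(M,g)$ be a smooth Riemannian $n$-manifold without boundary, which outside a compact set is diffeomorphic to the complement of a ball in $\mathbb{R}^n$. Assume that in this chart $\partial^j\big(g-(1+\alpha|x|^{2-n})\delta\big)=O(|x|^{1-n-j})$ for all $j\ge0$ and some $\alpha\in\mathbb{R}$. If there is a smooth, compactly supported, symmetric tensor $K$ such that $\mu>|J|$ everywhere, then $\alpha\ge0$.
\end{theorem}

Starting from one strict wall, we will make all inequalities strict, exchange the end for one with $\alpha<0$, and smooth the walls. We take these steps in the order that is most convenient for the proof, beginning with the last.

\subsection{Smoothing of strict walls}

\begin{lemma}\label{Lem_Smooth}
Suppose that all walls of $(M,g)$ are strict and that $Q>0$ on every region, up to its boundary. Then there are a smooth metric $g'$ and a smooth symmetric tensor $K$ on $M$ with $\mu>|J|$ everywhere, such that $(g',K)=(g,m_ag)$ on $\Omega_a$ outside a compact neighbourhood of the walls.
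\end{lemma}
\begin{proof*}
The data $(g,m_ag)$ have $\mu=\frac12Q>0$ and $J=0$, so it suffices to modify them near each wall $\Sigma$. We use Gaussian coordinates, which also define the smooth structure across $\Sigma$. Thus $g=d\ell^2+\gamma_\ell$ for $|\ell|<\ell_0$, with the side $+$ given by $\ell\le0$. The tensor $\mathcal{A}:=\frac12\partial_\ell\gamma_\ell$ has the limit $A_+$ as $\ell\nearrow0$, and the limit $-A_-$ as $\ell\searrow0$.

For any metric of this form put $k:=\frac{1}{n-1}\tr\mathcal{A}$, and let $K=a\,g+b\,d\ell^2$, where $a$ and $b$ depend only on $\ell$. Then
\begin{align*}
R&=R_{\gamma_\ell}-2(n-1)\partial_\ell k-(n-1)^2k^2-|\mathcal{A}|^2,\\
(\tr K)^2-|K|^2&=n(n-1)a^2+2(n-1)ab,\\
J&=(n-1)(kb-a')\,d\ell .
\end{align*}
It follows that
\begin{equation}\label{Eq_DEC}
\mu-|J|=(n-1)\big(-\partial_\ell k+ab-|kb-a'|\big)+W,
\end{equation}
where $W$ is a continuous function of $a$, $\mathcal{A}$, $\gamma_\ell$ and the first two derivatives of $\gamma_\ell$ along $\Sigma$.

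We first construct functions $\hat k(t,x)$, $\hat a(t)$ and $\hat b(t)$, for $t\in[0,3]$ and $x\in\Sigma$. They will be smooth for $t$ in each of $[0,1]$, $[1,2]$ and $[2,3]$. The pair $(\hat k,\hat a)$ will be continuous and run from $(k_+,m_+)$ to $(-k_-,m_-)$, and on each of the three closed intervals we will have
\begin{equation}\label{Eq_Path}
E:=-\partial_t\hat k+\hat a\hat b-|\hat k\hat b-\partial_t\hat a|>0 .
\end{equation}
As $\Sigma$ is strict, there are constants $c_\pm<\min_\Sigma k_\pm$ with $c_+>\Phi(c_-)$. On $[0,1]$ we take $\hat a=m_+$, $\hat b=0$, and let $\hat k$ run linearly from $k_+$ to $c_+$. On $[2,3]$ we take $\hat a=m_-$, $\hat b=0$, and let $\hat k$ run linearly from $-c_-$ to $-k_-$. On these intervals $E=k_\pm-c_\pm>0$. On $[1,2]$ we let $\hat a$ run linearly from $m_+$ to $m_-$, and we distinguish two cases.
\begin{itemize}
\item If $c_-\ge-m_-$, we take $\hat b=0$ and let $\hat k$ run linearly from $c_+$ to $-c_-$. Then $E=c_++c_--(m_+-m_-)>0$.
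\item If $c_-<-m_-$, then $c_+>0$ and $c_+^2-m_+^2>c_-^2-m_-^2>0$. We let $z$ run linearly from $c_+^2-m_+^2$ to $c_-^2-m_-^2$, and we take $\hat k=\sqrt{\hat a^2+z}$ and $\hat b=\hat k^{-1}\partial_t\hat a$. Then $E=-(2\hat k)^{-1}\partial_tz>0$.
\end{itemize}
Let $\hat A(t)$ be the symmetric tensor on $\Sigma$ whose trace with respect to $\gamma_0$ is $(n-1)\hat k$, and whose trace-free part runs linearly from $A_+^\circ$ to $-A_-^\circ$. Then $\hat A(0)=A_+$ and $\hat A(3)=-A_-$.

Fix a smooth function $\chi(\ell)$ that equals $1$ near $0$ and vanishes near $\ell_0$. For small $\varepsilon>0$ we leave the data unchanged on $\ell\le0$, and on $\ell\ge0$ we replace $\gamma_\ell$ by
\[
\gamma_\ell+2\chi(\ell)\int_0^{\min\{\ell,3\varepsilon\}}\big(\hat A(\ell'/\varepsilon)+A_-\big)\,d\ell' .
\]
The new metric is $C^1$ and piecewise smooth. We take $a=\hat a(\ell/\varepsilon)$ and $b=\varepsilon^{-1}\hat b(\ell/\varepsilon)$ on $[0,3\varepsilon]$, and $a=m_-$, $b=0$ for $\ell>3\varepsilon$. On $[0,3\varepsilon]$ we then have $k=\hat k+O(\varepsilon)$, $\partial_\ell k=\varepsilon^{-1}\partial_t\hat k+O(1)$ and $W=O(1)$, so (\ref{Eq_DEC}) gives
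\[
\mu-|J|=(n-1)\varepsilon^{-1}E+O(1).
\]
For $\ell>3\varepsilon$ the metric has changed by $O(\varepsilon)$ in $C^2$, so $J=0$ and $\mu=\frac12Q+O(\varepsilon)$. We may therefore fix $\varepsilon$ so that $\mu-|J|$ has a positive lower bound on the collar, away from the four levels $\ell=0,\varepsilon,2\varepsilon,3\varepsilon$.

Finally we mollify $\gamma_\ell$, $a$ and $b$ in the variable $\ell$ near these levels, cutting off the mollification where the data are already smooth. The expression (\ref{Eq_DEC}) is a concave function of the bounded quantities $(\partial_\ell^2\gamma_\ell,a',b)$. It depends continuously on its remaining arguments, and these converge uniformly under mollification. By Jensen's inequality, $\mu-|J|$ stays positive when the mollification scale is small enough.
\end{proof*}

\subsection{Spreading of strictness}

Let $v$ be continuous on $M$ and smooth on each region, and let $s>0$ be so small that $u:=1+sv>0$. We consider the metric $\tilde g:=u^{4/(n-2)}g$ with the same numbers $m_a$. Put $c_n:=\frac{4(n-1)}{n-2}$, $p:=\frac{n+2}{n-2}$ and
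\[
L:=-\Delta+nm_a^2\qquad\mathrm{on}\ \Omega_a .
\]
Convexity gives $u^p-u\ge(p-1)sv$, and $n(n-1)(p-1)=nc_n$. The transformation laws of scalar and mean curvature therefore yield
\begin{align}
u^p\tilde Q&=uQ+n(n-1)m_a^2(u^p-u)-c_ns\Delta v\ \ge\ uQ+c_ns\,Lv,\label{Eq_ConfQ}\\
\tilde k&=u^{-\frac{2}{n-2}}\left(k+\frac{2s}{n-2}\,u^{-1}\partial_\nu v\right).\label{Eq_Confk}
\end{align}

In the next lemma we allow $M$ to have a boundary $S$, consisting of one boundary component of a region that has not been identified with any other.

\begin{lemma}\label{Lem_Spread}
Let $(M,g)$ be admissible, and let $\Sigma$ be a strict wall whose adjacent regions are compact. There is a conformal change of the metric on these regions, preserving admissibility, after which they have $Q>0$ up to the boundary and all of their walls are strict. It does not change the metric induced on $S$, and it does not decrease the mean curvature of $S$.
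\end{lemma}
\begin{proof*}
On the one or two regions adjacent to $\Sigma$ we solve $Lv=\epsilon$, with $v=-1$ on $\Sigma$ and $v=0$ on all their other boundary components. On the remaining regions we put $v=0$. For $\epsilon=0$, the strong maximum principle shows that $v<0$ in the interior of the adjacent regions, and Hopf's lemma gives $\partial_\nu v>0$ on each of the other boundary components \cite[Ch.~3]{GT2001}. The latter inequality persists for some $\epsilon>0$, which we fix. By (\ref{Eq_ConfQ}) we get $\tilde Q>0$ on the adjacent regions. Their boundary components other than $\Sigma$ have $u=1$, so they keep their induced metrics, and by (\ref{Eq_Confk}) their mean curvatures increase at every point. For small $s$ the wall $\Sigma$ remains strict.
\end{proof*}

\subsection{An end of negative energy}

Let $S_\rho$ denote the sphere $\{r=\rho\}$ in the end of $\Omega_0$, and write its metric as $\rho^2\gamma_\rho$. In both cases (F) and (H) we have $\gamma_\rho-\gamma_\circ=O(\rho^{1-n})$ in $C^2(\Sp)$. For large $\rho$, the mean curvature of $S_\rho$ with respect to the normal pointing to infinity satisfies
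\begin{equation}\label{Eq_End}
k>m_0,\qquad \rho^2(k^2-m_0^2)=1+O(\rho^{1-n}).
\end{equation}
In case (F) this is immediate. In case (H) we have $k\to m_0$ and $|A^\circ|=O(\rho^{1-n})$, and (\ref{Eq_End}) follows from (\ref{Eq_Gauss}), because $4-2n\le1-n$.

\begin{lemma}\label{Lem_Cap}
For every sufficiently large $\rho$ there is a metric on $[1,\infty)\times\Sp$ with $R>0$ and with the asymptotics of theorem \ref{Thm_PET} for some $\alpha<0$, whose boundary has the metric $\rho^2\gamma_\rho$ and the outward mean curvature $-\rho^{-1}\big(1+O(\rho^{1-n})\big)$.
\end{lemma}
\begin{proof*}
Let $y$ be the coordinate on $[1,\infty)$, put $\eta:=\rho^{1-n}$, and fix a smooth function $\chi(y)$ that equals $1$ near $y=1$ and vanishes for $y\ge2$. Define
\[
\bar g:=dy^2+y^2\big(\gamma_\circ+\chi(y)(\gamma_\rho-\gamma_\circ)\big),\qquad u:=1+D\eta\,(2-y^{2-n}-y^{1-n}),
\]
with a constant $D>0$. For $y\ge2$ the metric $\bar g$ is Euclidean and $-\Delta u=(n-1)D\eta\,y^{-n-1}>0$. On $[1,2]$ this formula for $-\Delta u$ holds up to an error $O(D\eta^2)$, and $R_{\bar g}=O(\eta)$. We can thus fix $D$, independently of $\rho$, such that $-c_n\Delta u+R_{\bar g}u>0$ everywhere for all large $\rho$. The metric $\rho^2u^{4/(n-2)}\bar g$ then has $R>0$. After a constant rescaling of $y$ it has the required asymptotics, and $\alpha<0$ because $y^{2-n}$ enters $u$ with a negative coefficient. At $y=1$ we have $u=1$ and $\partial_yu=O(\eta)$, which gives the stated boundary data.
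\end{proof*}

We regard this manifold as a region with $m=0$. Suppose that it is attached along $S_\rho$ to a region with $m=m_0$, in which $S_\rho$ has the metric $\rho^2\gamma_\rho$ and the mean curvature $\tilde k$. By (\ref{Eq_Phi}), the new wall is strict as soon as
\begin{equation}\label{Eq_CapStrict}
\tilde k>0,\qquad\rho^2(\tilde k^2-m_0^2)>1+C_1\rho^{1-n}\quad\mathrm{on}\ S_\rho,
\end{equation}
for a certain constant $C_1$ that does not depend on $\rho$.

\subsection{Proof of proposition \ref{Prop_NoStrict}}

The point of the proof is that a strict wall allows us to raise the left-hand side of the second relation in (\ref{Eq_End}) by a multiple of $\rho^{2-n}$, which dominates all error terms.

\begin{proof*}
Assume that some wall is strict. As long as no wall of $\Omega_0$ is strict, we may apply lemma \ref{Lem_Spread} to the strict walls without changing $\Omega_0$. Since $M$ is connected, we arrive after finitely many steps at a strict wall $\Sigma$ that bounds $\Omega_0$.

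Let $M_\rho$ be the compact manifold obtained by cutting off the end at $S_\rho$. On $M_\rho$ we define $v_\rho$ as in the proof of lemma \ref{Lem_Spread}, with $\epsilon=0$. Thus $Lv_\rho=0$ on the regions adjacent to $\Sigma$, $v_\rho=-1$ on $\Sigma$, and $v_\rho=0$ on the other walls, on $S_\rho$ and on the remaining regions. The maximum principle gives
\begin{equation}\label{Eq_Monotone}
-1\le v_{\rho'}\le v_\rho\le0\quad\mathrm{on}\ M_\rho,\qquad\mathrm{for}\ \rho'\ge\rho .
\end{equation}
As $v_{\rho'}=v_\rho=-1$ on $\Sigma$, the normal derivatives of $v_\rho$ on $\Sigma$ are bounded uniformly for large $\rho$. Hence there is an $s\in(0,1)$, independent of $\rho$, such that $\Sigma$ remains strict in the metric $\tilde g$ defined by $u=1+sv_\rho$. By (\ref{Eq_ConfQ}) and (\ref{Eq_Confk}), $(M_\rho,\tilde g)$ is admissible.

To estimate $\partial_\nu v_\rho$ on $S_\rho$ we use the barrier
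\[
w(r):=r^{2-n}+r^{\frac32-n}\quad\mbox{in case (F)},\qquad w(r):=r^{-n}+r^{-n-1}\quad\mbox{in case (H)}.
\]
In case (F) we find $Lw=-\frac12(n-\frac32)r^{-n-\frac12}+O(r^{1-2n})$. In case (H) the spheres $S_r$ have $k=m_0+O(r^{-2})$, so
\[
Lr^{-j}=-m_0^2(j-n)(j+1)r^{-j}+O(r^{-j-2}),
\]
and $Lw=-m_0^2(n+2)r^{-n-1}+O(r^{-n-2})$. In both cases there is an $r_1$ such that $Lw\le0$ for $r\ge r_1$. By (\ref{Eq_Monotone}) and the strong maximum principle, there is a $C_2>0$ with $v_\rho\le v_{r_1+1}\le-C_2\,w(r_1)$ on $S_{r_1}$ for all $\rho\ge r_1+1$. On $\{r_1\le r\le\rho\}$, the function $v_\rho+C_2(w-w(\rho))$ is then a subsolution for $L$. It is non-positive on $S_{r_1}$ and zero on $S_\rho$, so it is non-positive throughout. It follows that $\partial_\nu v_\rho\ge-C_2\,\partial_\nu w$ on $S_\rho$.

In case (F) we have $-\partial_\nu w\sim(n-2)\rho^{1-n}$ and $k\sim\rho^{-1}$. In case (H) we have $-\partial_\nu w\sim nm_0\rho^{-n}$ and $k\sim m_0$. In both cases (\ref{Eq_Confk}) and (\ref{Eq_End}) give $\tilde k>0$ and
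\[
\rho^2(\tilde k^2-m_0^2)\ge\rho^2(k^2-m_0^2)+\frac{4s}{n-2}\,\rho^2k\,\partial_\nu v_\rho\ge1+C_3\rho^{2-n}
\]
on $S_\rho$, for some $C_3>0$ and all large $\rho$. We fix $\rho$ so large that lemma \ref{Lem_Cap} applies and (\ref{Eq_CapStrict}) holds.

All regions of $M_\rho$ are compact. We now apply lemma \ref{Lem_Spread} to $\Sigma$, and then to each of the other walls once it has become strict. No step destroys a strict inequality obtained before. In the end all walls are strict and $Q>0$ on all of $M_\rho$, while $S_\rho$ has kept its metric and still satisfies (\ref{Eq_CapStrict}). We attach the end of lemma \ref{Lem_Cap} along $S_\rho$, which creates one more strict wall, and we apply lemma \ref{Lem_Smooth}. The resulting smooth data have $\mu>|J|$ everywhere, $K=0$ near infinity and $\alpha<0$. This contradicts theorem \ref{Thm_PET}.
\end{proof*}

\section{Classification of the instantons}\label{Sec_Class}

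We are now in a position to determine all instantons.

\begin{theorem}\label{Thm_Main}
Let $n\ge3$. Every instanton with at least one wall is isometric to the result of finitely many bubble insertions into $X_{m_0}$. In particular:
\begin{enumerate}
\item $M$ is homeomorphic to $\mathbb{R}^n$, and every region has constant curvature $\lambda_a\le\lambda_0$;
\item every wall is a round, totally umbilic sphere which satisfies (\ref{Eq_Radius}) and (\ref{Eq_Bound}), and the curvature is lower on its inner side;
\item an instanton with a single wall is a Coleman--De Luccia instanton.
\end{enumerate}
\end{theorem}

The theorem contains no hypothesis on the vacua other than the false one. That none of them has a positive energy, or any energy above that of the false vacuum, is part of the conclusion.

\subsection{Einstein regions with large boundary mean curvature}

We need two facts about a single region. The first is a special case of results of Kasue \cite{Kasue1983}. The second combines Weinberger's maximum principle method \cite{Weinberger1971} with a rigidity argument of the kind used by Reilly \cite{Reilly1977} and Ros \cite{Ros1987}. We include the short proofs.

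\begin{lemma}\label{Lem_Connected}
Let $\Omega$ be compact and connected, with $\Ric=-(n-1)m^2g$ for some $m>0$, and with $k\ge m$ on $\partial\Omega$. Then $\partial\Omega$ is connected.
\end{lemma}
\begin{proof*}
If not, take a shortest curve among all those that join two different boundary components. It is a geodesic, which meets the boundary only at its end points and does so orthogonally. Parametrise it by arc length $t\in[-d,d]$, and let $k,k'$ be the mean curvatures at its end points. We sum the second variation of length over the fields $\cosh(mt)e_j$, where $e_1,\ldots,e_{n-1}$ is a parallel orthonormal frame normal to the curve. After dividing by $n-1$ we get
\[
0\le2m\sinh(md)\cosh(md)-(k+k')\cosh^2(md).
\]
Thus $k+k'\le2m\tanh(md)<2m$, a contradiction.
\end{proof*}

\begin{lemma}\label{Lem_Ball}
Let $\Omega$ be as in lemma \ref{Lem_Connected}, with non-empty boundary and constant $k$. Let $f$ solve $\Delta f=nm^2f$ with $f=1$ on $\partial\Omega$. Then either $\Omega$ is isometric to a geodesic ball in $X_m$, or
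\begin{equation}\label{Eq_P}
k\,\partial_\nu f<m^2\quad\mbox{on}\ \partial\Omega\qquad\mbox{and}\qquad P:=|\nabla f|^2-m^2f^2<0\quad\mbox{on}\ \Omega .
\end{equation}
\end{lemma}
\begin{proof*}
By the maximum principle, $0<f<1$ in the interior and $\partial_\nu f>0$ on the boundary. Bochner's formula gives
\[
\tfrac12\Delta P=|\nabla^2f-m^2fg|^2\ge0 .
\]
On $\partial\Omega$ we have $\nabla^2f(\nu,\nu)=nm^2-(n-1)k\,\partial_\nu f$, so
\[
P=(\partial_\nu f)^2-m^2,\qquad\tfrac12\partial_\nu P=(n-1)(\partial_\nu f)(m^2-k\,\partial_\nu f).
\]
Suppose that $P$ is not constant. It then attains its maximum at a boundary point where $\partial_\nu f$ is maximal, and at this point $\partial_\nu P>0$ by Hopf's lemma. Therefore $\max_{\partial\Omega}\partial_\nu f<m^2/k\le m$, and (\ref{Eq_P}) follows.

If $P$ is constant, then $\nabla^2f=m^2fg$. Let $o$ be a point where $f$ is minimal. Along any unit speed geodesic from $o$ we have $f=f(o)\cosh(mt)$ and $\nabla f=mf(o)\sinh(mt)\,\partial_t$. Each of these geodesics therefore stays in the interior until it reaches the boundary at the time $d$ given by $f(o)\cosh(md)=1$. They do not meet again after leaving $o$, because they are integral curves of $\nabla f/|\nabla f|$ and $f$ determines $t$. The Hessian equation shows that the normal Jacobi fields $Y$ with $Y(0)=0$ obey $Y'=m\coth(mt)Y$. Hence the exponential map at $o$ defines an isometric embedding of the closed geodesic ball of radius $d$ in $X_m$. Its image is open and closed in $\Omega$, so it equals $\Omega$.
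\end{proof*}

\subsection{Proof of theorem \ref{Thm_Main}}

\begin{proof*}
We use the numbers $m_a$ of lemma \ref{Lem_Walls}. By proposition \ref{Prop_NoStrict} no wall is strict. Every region has a wall, so lemma \ref{Lem_Walls} shows that $\lambda_a=-m_a^2$ for all $a$, and that $0<\tau\le m_+-m_-$ on every wall. From (\ref{Eq_k}) we then obtain
\begin{equation}\label{Eq_Signs}
k_+-m_+=\frac{(m_+-\tau)^2-m_-^2}{2\tau}\ge0,\qquad
-k_--m_-=\frac{m_+^2-(m_-+\tau)^2}{2\tau}\ge0 .
\end{equation}

Let $\Omega$ be a region for which $m:=m_a$ is maximal. As $m_+>m_-$ on every wall, we have $m>0$, and $\Omega$ lies on the side $+$ of each of its walls. By (\ref{Eq_Signs}) these walls have $k_+\ge m$. If $\Omega$ were $\Omega_0$, we could cut off its end at a large sphere $S_\rho$, which has $k>m$ by (\ref{Eq_End}). This would give a compact region with disconnected boundary, contrary to lemma \ref{Lem_Connected}. So $\Omega$ is compact, and by the same lemma its boundary is a single wall $\Sigma$.

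We claim that $\Omega$ is a geodesic ball in $X_m$. Otherwise the function $f$ of lemma \ref{Lem_Ball} satisfies (\ref{Eq_P}). For small $s>0$ we put $\varphi:=1+s(f-1)$, and on $\Omega$ we replace $g$ by $\tilde g:=\varphi^{-2}g$ and $m$ by $\tilde m:=(1-s)m>m_-$. This does not change the metric of $\Sigma$. Using $\varphi-sf=1-s$ we find
\begin{align*}
\tilde R&=\varphi^2R+2(n-1)\varphi\Delta\varphi-n(n-1)|\nabla\varphi|^2\\
&=-n(n-1)\big(\tilde m^2+s^2P\big)\ \ge\ -n(n-1)\tilde m^2 .
\end{align*}
The new mean curvature is $\tilde k_+=k_+-s\,\partial_\nu f>0$. By (\ref{Eq_k}) and (\ref{Eq_P}),
\[
\tilde k_+^2-\tilde m^2=k_-^2-m_-^2+2s\,(m^2-k_+\partial_\nu f)+O(s^2)>k_-^2-m_-^2
\]
on $\Sigma$ when $s$ is small. In view of (\ref{Eq_Phi}), the deformed manifold is admissible and $\Sigma$ is strict. Since $\Omega_0$ is unchanged, this contradicts proposition \ref{Prop_NoStrict}, and the claim is proved.

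Consequently $\Sigma$ is a round sphere of some radius $r$, and $A_+=\sqrt{r^{-2}+m^2}\,\gamma$. By the junction condition, $A_-$ is a multiple of $\gamma$ as well. Equation (\ref{Eq_k}) gives $k_-^2=r^{-2}+m_-^2$, and $k_-\le0$ by (\ref{Eq_Signs}), so
\[
A_-=-\sqrt{r^{-2}+m_-^2}\;\gamma .
\]
We now remove $\Omega$ and put in its place the geodesic ball of $X_{m_-}$ with area radius $r$. In Gaussian coordinates, $\gamma_\ell$ and $\partial_\ell\gamma_\ell$ are continuous across $\Sigma$. The new metric is therefore $C^{1,1}$ near $\Sigma$, and it satisfies $\Ric=-(n-1)m_-^2g$ almost everywhere. In harmonic coordinates this equation is elliptic, so the metric is smooth and indeed real analytic there \cite{DK1981}. We have thus found an instanton with one wall fewer, from which the original one is obtained by a bubble insertion.

We repeat this step until no wall is left. The outcome is a smooth, complete Einstein manifold $M'$ which contains a ball of constant curvature. By analyticity it has constant curvature $-m_0^2$ everywhere, so its universal cover is $X_{m_0}$. The end $(r_0,\infty)\times\Sp$ of $M'$ is simply connected, so it lifts to a separate end of $X_{m_0}$ for each sheet of the covering. As $X_{m_0}$ has only one end, $M'=X_{m_0}$. The three listed properties follow from the definition of a bubble insertion.
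\end{proof*}

\subsection{The action}

The Euclidean action of the model is
\[
-\frac{1}{16\pi}\sum_a\int_{\Omega_a}(R-2\Lambda_a)+\sum_\Sigma\int_\Sigma\Big(\sigma-\frac{1}{8\pi}\tr(A_++A_-)\Big),
\]
together with a boundary term at infinity. By theorem \ref{Thm_Main}, an instanton with a wall coincides with $X_{m_0}$ outside a compact set. The difference $B$ between its action and that of $X_{m_0}$ is therefore unambiguous.

By a \emph{model} we mean a list of vacua, together with a list of the walls that may occur between them and of their tensions $\sigma>0$. An instanton belongs to the model if all of its regions and walls are taken from these lists.

\begin{corollary}\label{Cor_Action}
Fix a model and a vacuum in it with $\lambda_0=-m_0^2\le0$.
\begin{enumerate}
\item An instanton with at least one wall exists if and only if the model has a wall from this vacuum to a vacuum with $\lambda=-m_+^2$, $m_+>0$, such that $\tau<m_+-m_0$.
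\item For every such instanton $B=\sum_\Sigma B_\Sigma$, where
\begin{equation}\label{Eq_Action}
B_\Sigma=\frac{(n-2)|\Sp|}{16\pi}\int_{m_-^2}^{m_+^2}\int_0^r\frac{x^{n-1}\,dx\,dy}{(1+yx^2)^{3/2}}>0
\end{equation}
and $r$ is determined by (\ref{Eq_Radius}).
\item If an instanton has more than one wall, then the model contains a Coleman--De Luccia instanton for the same false vacuum with strictly smaller $B$. In particular, every minimiser of $B$ among the instantons with a wall is $O(n)$-symmetric.
\end{enumerate}
\end{corollary}
\begin{proof*}
For the first claim, the condition is sufficient by (\ref{Eq_Radius}), and it is necessary by theorem \ref{Thm_Main}, applied to the first insertion.

On a solution of (\ref{Eq_Field}), a region with $\lambda=-m^2$ contributes $\frac{(n-1)m^2}{8\pi}$ to the action per unit volume, and a wall contributes $-\frac{\tau}{8\pi}$ per unit area. Using (\ref{Eq_Radius}), a bubble insertion thus changes the action by $\frac{|\Sp|}{8\pi}\big(F(m_+^2)-F(m_-^2)\big)$, where
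\[
F(y):=(n-1)y\int_0^r\frac{x^{n-1}\,dx}{\sqrt{1+yx^2}}-r^{n-2}\sqrt{1+yr^2}.
\]
Differentiating in $y$, and writing $r^n(1+yr^2)^{-1/2}$ as the integral of its derivative with respect to $r$, we get
\[
F'(y)=\frac{n-2}{2}\int_0^r\frac{x^{n-1}\,dx}{(1+yx^2)^{3/2}} .
\]
This proves the second claim. The third follows if we stop after the first insertion.
\end{proof*}

For $n=4$ and $m_-=0$, formula (\ref{Eq_Action}) gives $B=\pi\tau^4m_+^{-2}(m_+^2-\tau^2)^{-2}$, which is the value found in \cite{CDL1980}. According to the first claim, a vacuum for which (\ref{Eq_Bound}) fails on all adjacent walls has no instanton at all. It cannot evade the bound by means of a bubble of another shape or topology, nor by passing through other vacua.

\section{Counter-examples}\label{Sec_Counter}

The following examples show that the conclusion of theorem \ref{Thm_Main} cannot be strengthened to a global symmetry, and that its two sign conditions cannot be dropped.

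\subsection{Several walls}

Successive insertions can be made at any place where the ball fits. Two disjoint bubbles, or a bubble inserted off-centre into a larger one, give an instanton that is not $O(n)$-symmetric. By corollary \ref{Cor_Action} the action does not depend on the positions of the bubbles. Global symmetry can therefore only be expected for a single wall, or for an instanton of least action.

\subsection{Negative tension}

Remove two disjoint open balls of radius $1$ from $\mathbb{R}^n$ and identify their boundaries by an isometry. This gives a solution of (\ref{Eq_Field}) with asymptotics (F) and $\tau=-2$, which is not simply connected. One may also replace a Euclidean ball of radius $r<1$ by the cap of the unit sphere $\mathbb{S}^n$ that has the same boundary and is smaller than a hemisphere. The result is a solution with $\tau=\sqrt{r^{-2}-1}-r^{-1}<0$ that contains a region of positive vacuum energy.

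\subsection{A de Sitter false vacuum}

When the false vacuum has $\lambda_0>0$, the manifold $M$ is taken to be compact, and there is no end at which to apply the positive energy theorem. In this case there do exist solutions with walls that are not spheres, namely the static instantons of Garriga and Megevand \cite{GM2004}. Here is an explicit member of their family for $n=4$. Let
\[
g=h\,dt^2+h^{-1}dr^2+r^2\gamma_\circ,\qquad h(r)=1-\frac{8}{27r}-r^2,\qquad \tfrac23\le r\le r_c,
\]
where $r_c$ is the unique zero of $h$ above $\frac23$, and $t$ has the period that makes $g$ smooth at $r_c$. This is an Einstein metric with $\lambda=1$. At $r=\frac23$ we have $h=\frac19$ and $h'=-\frac23$, so the boundary has the principal curvature $1$ along the circle and $-\frac12$ along the two-sphere. We glue in the flat product of a circle of matching length with a ball of radius $\frac23$, whose principal curvatures are $0$ and $\frac32$. Then (\ref{Eq_Field}) holds with $\tau=1$, and the wall is $\mathbb{S}^1\times\mathbb{S}^2$.

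\section{Discussion}\label{Sec_Discussion}

For the decay of flat or anti-de Sitter space through disjoint thin walls, the rotational symmetry assumed in \cite{CDL1980,BT1988} is a consequence of the field equations for a single wall, and of least action in general. All other solutions are collections of round bubbles, side by side or nested, whose actions simply add. In this sense Alexandrov's theorem continues to hold when the bubble curves the space around it. The positive energy theorem replaces the reflections of flat space: a bubble that is not round would leave room for a deformation to initial data of negative energy.

Our argument does not settle the symmetry problem for a scalar field with a smooth potential, where the wall has a finite thickness. We used in an essential way that a thin wall has constant mean curvature on both sides, so that one boost serves for the entire wall in lemma \ref{Lem_Smooth}. The level sets of a scalar field need not have this property. Nor does the argument cover walls that meet along junctions, such as the configurations of \cite{BCLL2011,Scargill2017}. Finally, for a de Sitter false vacuum the example in section \ref{Sec_Counter} rules out a classification like theorem \ref{Thm_Main}. The appropriate question there is whether the Coleman--De Luccia instanton has the least action, and our method does not answer it.

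\end{document}
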